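\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\auls}{\operatorname*{a.u.-limsup}}
\newcommand{\bauls}{\operatorname*{b.a.u.-limsup}}

\begin{document}

\title[The exact non-commutative LIL]{The exact constant in the non-commutative law of iterated logarithm}
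\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit superior in the Law of Iterated Logarithm (LIL) for every exchangeable, fully independent sequence of centered self-adjoint square-integrable random variables in a tracial von Neumann algebra. Previous results gave upper bounds only. The limit superior is $\sqrt2\,\sigma$, where $\sigma^2$ is the largest Kubo--Mori variance that the variables retain under an equivariant, state preserving, completely positive map into an infinite tensor product. It has its classical value exactly when the variables commute. For bounded variables we also prove a Cram\'er theorem, whose rate function need not be convex. Both results rest on a de Finetti type theorem: an extremal exchangeable state with finite mean relative entropy is the pull-back of a product state. Although the problem is tracial, non-tracial tensor products cannot be avoided.
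\end{abstract}

\maketitle

\section{Introduction}

In classical probability, the law of iterated logarithm (LIL) is an equality. Given a sequence $(y_i)_{i\ge1}$ of random variables, we write throughout
\[
x_n=y_1+\dots+y_n,\qquad L(n)=\max\{1,\ln\ln n\},\qquad a_n=\sqrt{nL(n)} .
\]
If the $y_i$ are real, i.i.d., centered and square-integrable, the theorem of Hartman and Wintner \cite{HW} states that $\limsup x_n/a_n=\sqrt2\norm{y_1}_2$ almost surely.

In non-commutative probability, the variables are operators affiliated with a von Neumann algebra $\CM$ carrying a faithful, normal (f.n.) tracial state $\tau$. Almost sure bounds are replaced by almost uniform (a.u.) or bilaterally almost uniform (b.a.u.) ones, which are recalled in Section~\ref{sec:prelim}. Konwerska \cite{Kon} obtained a b.a.u. upper bound for independent sums, and Zeng \cite{Zen} an a.u. upper bound for martingales. Panja, Ricard and Saha \cite{PRS} reached the classical constant in both settings, and upper bounds for weighted sums followed in \cite{PS}. For independent sums the result is the following.

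\begin{thm}[{\cite[Theorem 4.4]{PRS}}]\label{thm:PRS}
Let $(y_i)$ be identically distributed, centered, self-adjoint elements of $L_2(\CM)$, each independent of the algebra generated by its predecessors. Then
\[
\auls_{n\to\infty}\frac{x_n}{a_n}\le\sqrt2\norm{y_1}_2 .
\]
\end{thm}

The other half of the LIL has remained missing. Zeng raises the question of a lower bound in \cite{Zen} and, following \cite{Kon}, concludes that none can be expected in general, because the limit superior is $0$ for free semicircular variables. Junge and Zeng \cite[Section 2]{JZ} show in the same way that the lower bound in Cram\'er's theorem fails. These examples prove that the answers are not determined by the law of $y_1$. They leave open what the answers are, and our purpose is to find them.

We work with the following notion of an i.i.d. sequence.
\begin{itemize}
\item[(H)] The $y_i\in L_2(\CM)$ are self-adjoint, centered and generate $\CM$. They are \emph{fully independent}: $\tau(ab)=\tau(a)\tau(b)$ whenever $a$ and $b$ lie in the von Neumann algebras generated by two disjoint subfamilies. They are \emph{exchangeable}: for each $\pi$ in the group $\Sym_\infty$ of finitary permutations of $\N=\{1,2,\dots\}$ there is a trace preserving automorphism $\alpha_\pi$ of $\CM$ with $\alpha_\pi(y_i)=y_{\pi(i)}$.
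\end{itemize}
By K\"ostler's de Finetti theorem \cite{Kos}, these are the exchangeable sequences with trivial tail algebra. No rule for computing mixed moments is imposed. Commuting, free, anticommuting and $q$-Gaussian sequences are covered, and so are their tensor and free products. Exchangeability can be weakened to spreadability (Remark~\ref{rem:spread}).

The answers are expressed through the following objects. We abbreviate ``unital completely positive'' to u.c.p.

\begin{defn}\label{defn:model}
A \emph{tensor model} is a triple $(\CN,\varphi,\Phi)$, where $\CN$ is a von Neumann algebra with a f.n. state $\varphi$, and
\[
\Phi:\CM\longrightarrow\overline{\bigotimes}_{i\in\N}(\CN,\varphi)
\]
is a normal u.c.p. map which intertwines the two actions of $\Sym_\infty$ and satisfies $\varphi^{\otimes\infty}\circ\Phi=\tau$.
\end{defn}

Equivariance forces $\Phi(y_i)$ to be a copy, in the $i$-th factor, of a single element of $\CN$, which we identify with $\Phi(y_1)$. Let $\xi$ and $\Delta$ be the cyclic vector and the modular operator of $\varphi$. The \emph{Kubo--Mori norm} of $z=z^*\in\CN$ is given by
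\[
\norm{z}_\varphi^2=\int_0^1\|\Delta^{s/2}z\xi\|^2\,ds .
\]
If $\varphi$ has density $D$ with respect to a trace, this is $\int_0^1\operatorname{Tr}(D^szD^{1-s}z)\,ds$. We set
\[
\sigma=\sigma(y_1)=\sup\big\{\norm{\Phi(y_1)}_\varphi:\ (\CN,\varphi,\Phi)\text{ a tensor model}\big\}.
\]
For unbounded $y_1$ the norm is defined by continuity (see Section~\ref{sec:prelim}). Our main result reads as follows.

\begin{thm}\label{thm:LIL}
Under \textup{(H)},
\[
\auls_{n\to\infty}\frac{x_n}{a_n}=\bauls_{n\to\infty}\frac{x_n}{a_n}=\sqrt2\,\sigma .
\]
\end{thm}

We derive it from a Cram\'er theorem, in which $S(\cdot\|\cdot)$ denotes the relative entropy.

\begin{thm}\label{thm:Cramer}
Assume \textup{(H)} and that $y_1$ is bounded. The laws of $x_n/n$ satisfy the large deviation principle with speed $n$ and rate function
\[
I(t)=\inf\big\{S(\rho\|\varphi):\ (\CN,\varphi,\Phi)\text{ a tensor model},\ \rho\text{ a normal state on }\CN,\ \rho(\Phi(y_1))=t\big\}.
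\]
\end{thm}

Thus, whatever the commutation relations are, large and moderate deviations are produced by tensor independence alone. The next theorem describes $\sigma$ more concretely. Let $\sigma_c$ be the supremum defining $\sigma$, restricted to commutative $\CN$. A commutative model is a joint unsharp measurement of all the $y_i$ with i.i.d. outcomes.

\begin{thm}\label{thm:const}
Assume \textup{(H)}, and in \textup{(2)} and \textup{(3)} that $y_1$ is bounded.
\begin{enumerate}
\item We have $\sigma\le\norm{y_1}_2$, with equality if and only if the $y_i$ commute.
\item Let $\mu$ be the limit law of $x_n/\sqrt n$. Let $\gamma_k$ be the average of $\tau(w)$ over the words $w$ of length $2k$ in which each of $y_1,\dots,y_k$ occurs twice. Then
\[
\lim_{t\to\infty}\frac{\ln\mu((t,\infty))}{t^2}=-\frac1{2\sigma^2}\qquad\text{and}\qquad\sigma^2=\lim_{k\to\infty}\gamma_k^{1/k}.
\]
\item Let $W_k=\frac1{k!}\sum_{\pi\in\Sym_k}y_{\pi(1)}\cdots y_{\pi(k)}$ and $r=\lim_k\norm{W_k}_2^{1/k}$. Then $\sigma_c\le r\le\sigma$, and if one of these three numbers is zero, so are the others.
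\item There is a bounded sequence satisfying \textup{(H)} for which $r<\sigma$. For this sequence, the models with tracial $\varphi$ do not suffice to compute $\sigma$.
\end{enumerate}
\end{thm}

The central step is Theorem~\ref{thm:structure}, which shows that an extremal exchangeable state of finite mean relative entropy comes from a tensor model. In St{\o}rmer's de Finetti theorem \cite{Sto} and in the mean-field variational principle of Petz, Raggio and Verbeure \cite{PRV}, a tensor product is given in advance. Here it has to be constructed. We obtain it from Petz's sufficiency theorem \cite{Pet,JP}, in the spirit of the decompositions of Koashi--Imoto \cite{KI} and Hayden--Jozsa--Petz--Winter \cite{HJPW}.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:structure} contains the structure theorem. In Section~\ref{sec:Cramer} we prove Theorem~\ref{thm:Cramer} and deduce a two-sided exponential inequality. Section~\ref{sec:LIL} gives a series test for the LIL constant of bounded independent variables, with no symmetry assumption, and then proves Theorem~\ref{thm:LIL}. Section~\ref{sec:const} is devoted to Theorem~\ref{thm:const} and to examples.

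\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\tau(|x|>t)=\tau(1_{(t,\infty)}(|x|))$. The letter $C$ stands for absolute constants.

\begin{defn}
For a sequence $(z_n)$ of $\tau$-measurable operators, set
\[
\auls_{n\to\infty}z_n=\sup_{\epsilon>0}\ \inf_{\tau(1-e)<\epsilon}\ \limsup_{n\to\infty}\norm{z_ne},
\]
where $e$ runs over the projections of $\CM$. The b.a.u. version is obtained by replacing $z_ne$ with $ez_ne$.
\end{defn}

The first quantity is the least almost uniform bound in the sense of \cite{Kon,Zen,PRS}, and it dominates the second. Both are subadditive, as one sees by intersecting projections.

We need Junge's asymmetric Doob inequality \cite{Jun}, in the form given in \cite[Theorem 2]{Zen}.

\begin{thm}\label{thm:Doob}
Let $(E_m)$ be the conditional expectations of a filtration and let $x\in L_4(\CM)$. There are $b\in L_4(\CM)$ and contractions $c_m\in\CM$ with $E_m(x)=c_mb$ and $\norm b_4\le C\norm x_4$.
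\end{thm}

The Golden--Thompson inequality \cite{Rus} states that $\tau(e^{a+b})\le\tau(e^ae^b)$ for self-adjoint $a,b\in\CM$. If $x$ is a sum of at most $n$ independent centered self-adjoint contractions, it gives $\tau(e^{\lambda x})\le e^{n\lambda^2/2}$. Therefore
\begin{equation}\label{eq:Hoeff}
\tau(|x|>t)\le2e^{-t^2/2n},\qquad\norm x_p\le C\sqrt{pn}\quad(p\ge2).
\end{equation}

Now assume (H). For a finite set $A\subset\N$, let $G_A\subset\Sym_\infty$ be its pointwise stabilizer. Let $\CM_A$ be the fixed point algebra of $G_A$ and $E_A$ the trace preserving expectation onto it. This algebra contains the spectral projections of the $y_i$, $i\in A$, but may be larger than the algebra they generate. If $x\in\CM_A$, then $\alpha_\pi(x)\in\CM_{\pi A}$ depends only on $\pi|_A$. The next lemma is of a well-known type (cf. \cite{Kos,GK}).

\begin{lem}\label{lem:square}
We have $\CM_\emptyset=\C$, and $E_AE_B=E_{A\cap B}$ for all finite $A,B$.
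\end{lem}

\begin{proof}
On $L_2(\CM)$, the projection $E_A$ is the strong limit of the averages of $\alpha_\pi$ over $G_A\cap\Sym_n$. Let $a\in\CM_A$ and $b\in\CM_B$. A proportion tending to $1$ of the $\pi\in G_{A\cap B}\cap\Sym_n$ send $B\setminus A$ outside $A$. Such a $\pi$ agrees on $B$ with an element of $G_A$, so $\tau(a\alpha_\pi(b))=\tau(ab)$. Hence $\tau(aE_{A\cap B}(b))=\tau(ab)$, that is, $E_A(b)=E_{A\cap B}(b)$.

If $a$ lies in the algebra generated by $y_1,\dots,y_m$, independence gives $\tau(a^*\alpha_\pi(a))=|\tau(a)|^2$ for most $\pi\in\Sym_n$. Thus $\norm{E_\emptyset(a)}_2=|\tau(a)|$, and $E_\emptyset=\tau$ by density.
\end{proof}

In particular, $\CM_A$ and $\CM_B$ are independent when $A\cap B=\emptyset$. Let $\CA$ be the norm closure of $\bigcup_n\CM_{[n]}$. For an arbitrary $A\subset\N$, we define a conditional expectation $E_A$ on $\CA$ by $E_A=E_{A\cap B}$ on $\CM_B$, for $B$ finite. For an injection $g:\N\to\N$, we define an endomorphism $\alpha_g$ of $\CA$ by $\alpha_g=\alpha_\pi$ on $\CM_B$, where $\pi\in\Sym_\infty$ agrees with $g$ on $B$. Then
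\begin{equation}\label{eq:rules}
E_AE_B=E_{A\cap B},\qquad E_A\alpha_g=\alpha_gE_{g^{-1}(A)}\qquad(A,B\subset\N).
\end{equation}

In an infinite tensor product, the averages over $G_{[n]}$ converge to the slice map onto the first $n$ factors. So a tensor model maps $\CM_{[n]}$ into $\CN^{\bar\otimes n}$. For self-adjoint $y\in\CM_{\{1\}}$, the inequality $\Delta^s\le s\Delta+1-s$ and the Schwarz inequality give
\[
\norm{\Phi(y)}_\varphi^2\le\varphi(\Phi(y)^2)\le\tau(y^2).
\]
Hence $y\mapsto\norm{\Phi(y)}_\varphi$ extends by continuity to the self-adjoint part of $L_2(\CM_{\{1\}})$. The supremum $\sigma(y)$ over all models is a seminorm on this space, and $\sigma(y)\le\norm y_2$.

To construct models we use a standard extension property. A u.c.p. map defined on a weak$^*$ dense unital $C^*$-subalgebra of $\CM$, which pulls a f.n. state back to $\tau$, extends to a normal u.c.p. map on $\CM$.

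For relative entropy we refer to \cite[Chapter 5]{OP}. For states on a $C^*$-algebra it is defined through their normal extensions to the bidual. It is jointly convex, weak$^*$ lower semicontinuous, additive on tensor products and decreasing under u.c.p. maps. It is the limit of the relative entropies of the restrictions to an increasing sequence of subalgebras with dense union. If $S(\rho\|\varphi)<\infty$, then the support of $\rho$ is contained in that of $\varphi$. If $E$ is a $\varphi$-preserving conditional expectation onto a subalgebra $\mathcal B$, then
\begin{equation}\label{eq:chain}
S(\rho\|\varphi)=S(\rho|_{\mathcal B}\,\|\,\varphi|_{\mathcal B})+S(\rho\,\|\,\rho\circ E).
\end{equation}

For a f.n. state $\varphi$ on $\CN$ and $z=z^*\in\CN$, let
\[
c(\varphi,z)=\sup_\rho\{\rho(z)-S(\rho\|\varphi)\},
\]
the supremum being over normal states. Then $e^{c(\varphi,z)}$ is the mass of Araki's perturbed functional $\varphi^z$ (see \cite{Ara} and \cite[Chapter 12]{OP}). In particular, $c(\varphi,z)=\ln\tau(e^{H+z})-\ln\tau(e^H)$ when $\varphi=\tau(e^H\,\cdot)/\tau(e^H)$. The perturbation series for this mass begins with $1+\varphi(z)+\frac12\norm z_\varphi^2$, and its term of order $k$ is bounded by $\norm z^k/k!$. Taking logarithms, we get
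\begin{equation}\label{eq:Taylor}
\big|c(\varphi,z)-\tfrac12\norm z_\varphi^2\big|\le\norm z^3\qquad\text{if }\varphi(z)=0\text{ and }\norm z\le1 .
\end{equation}

We denote by $\varsigma^\phi$ the modular group of $\phi$ and by $[D\psi:D\phi]_t$ the Connes cocycle. The following theorem is due to Petz \cite{Pet}; see \cite[Theorems 1 and 3]{JP}.

\begin{thm}\label{thm:Petz}
Let $\CQ$ be a von Neumann algebra and $\phi$ a f.n. state on it.
\begin{enumerate}
\item Let $\psi$ be a f.n. state and $T,T'$ normal u.c.p. maps on $\CQ$. Suppose that $\phi\circ T$ and $\psi\circ T$ are faithful, and that $TT'$ preserves $\phi$ and $\psi$. Then
\[
T\big([D(\psi\circ T):D(\phi\circ T)]_t\big)=[D\psi:D\phi]_t .
\]
In particular, a normal u.c.p. map preserving $\phi$ and $\psi$ fixes $[D\psi:D\phi]_t$.
\item Let $\CR$ be the von Neumann algebra generated by the cocycles $[D\psi:D\phi]_t$ of a family of f.n. states $\psi$. There is a normal conditional expectation onto $\CR$ which preserves $\phi$ and every $\psi$ in the family. Moreover, $[D\psi|_\CR:D\phi|_\CR]_t=[D\psi:D\phi]_t$.
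\end{enumerate}
\end{thm}

Recall also that the fixed points of a normal u.c.p. map $T$ preserving a f.n. state form a von Neumann algebra, over which $T$ is a bimodule map.

Finally, we need the strong converse in the quantum Stein lemma (cf. \cite{JOPS}). We include its short proof.

\begin{lem}\label{lem:Stein}
Let $\varphi$ be a f.n. state and $\rho$ a normal state on $\CN$ with $S=S(\rho\|\varphi)<\infty$. Let $c_n\in\CN^{\bar\otimes n}$ satisfy $0\le c_n\le1$ and $\inf_n\rho^{\otimes n}(c_n)>0$. Then $\liminf\frac1n\ln\varphi^{\otimes n}(c_n)\ge-S$.
\end{lem}

\begin{proof}
Let $\xi$ represent $\rho^{\otimes n}$ in the standard form, and let $\Delta$ be the relative modular operator of $\varphi^{\otimes n}$ with respect to $\rho^{\otimes n}$. Then $\|\Delta^{1/2}c_n\xi\|^2\le\varphi^{\otimes n}(c_n^2)$. For $u\ge0$ we have $\min_{\zeta\in\C}(|1-\zeta|^2+u|\zeta|^2)=u/(1+u)$. So, by the spectral theorem, for every $t>0$,
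\[
1-\rho^{\otimes n}(c_n)+t\varphi^{\otimes n}(c_n)\ge\norm{\xi-c_n\xi}^2+t\|\Delta^{1/2}c_n\xi\|^2\ge\Big\langle\frac{t\Delta}{1+t\Delta}\xi,\xi\Big\rangle .
\]
In the vector state $\xi$, the operator $\ln\Delta$ is distributed as a sum of $n$ classical i.i.d. variables with mean $-S$. For $t=e^{n(S+\epsilon)}$, the right-hand side therefore tends to $1$. Hence $e^{n(S+\epsilon)}\varphi^{\otimes n}(c_n)$ is bounded below for large $n$.
\end{proof}

\section{Exchangeable states of finite entropy}\label{sec:structure}

In this section we assume (H). Let $\CS$ be the weak$^*$ compact convex set of $\Sym_\infty$-invariant states on $\CA$. Such states are invariant under every $\alpha_g$. For a state $\omega$, let $s_n(\omega)$ be the relative entropy of $\omega$ with respect to $\tau$ on $\CM_{[n]}$, so that $s_0=0$. For $\omega\in\CS$, the \emph{mean relative entropy} is
\[
h(\omega)=\sup_{n\ge1}\frac{s_n(\omega)}n .
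\]

\begin{lem}\label{lem:convex}
If $\omega$ is invariant under $\Sym_n$ and $s_n(\omega)<\infty$, then $j\mapsto s_j(\omega)$ is convex on $\{0,\dots,n\}$. The function $h$ is lower semicontinuous and affine on $\CS$, and $s_{j+1}(\omega)-s_j(\omega)\le h(\omega)$ whenever $h(\omega)<\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:chain}, $s_{j+1}-s_j$ is the relative entropy of $\omega$ with respect to $\omega\circ E_{[j]}$ on $\CM_{[j+1]}$. Restrict both states to $\CM_{\{2,\dots,j+1\}}$, where $E_{[j]}=E_{\{2,\dots,j\}}$. Monotonicity and invariance give $s_{j+1}-s_j\ge s_j-s_{j-1}$.

It follows that for $\omega\in\CS$ the ratios $s_j/j$ increase to $h$, and so do the increments when $h$ is finite. Lower semicontinuity of $h$ is clear. Each $s_j$ is convex in $\omega$, and it is concave up to an additive error $\ln2$ by the operator monotonicity of the logarithm. Hence $h$ is affine.
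\end{proof}

We now come to the main result of this section.

\begin{thm}\label{thm:structure}
Let $\omega$ be an extreme point of $\CS$ with $h(\omega)<\infty$. There are a tensor model $(\CN,\varphi,\Phi)$ and a normal state $\rho$ on $\CN$ such that
\[
\omega=\rho^{\otimes n}\circ\Phi\ \text{ on }\CM_{[n]}\text{ for every }n,\qquad S(\rho\|\varphi)=h(\omega).
\]
\end{thm}

The idea is to keep infinitely many sites in the state $\omega$, as a reservoir. Each remaining site can then be switched on or off without disturbing the others, and this forces a product structure.

\begin{proof}
\emph{Step 1: switching sites on and off.} Let $P$ be the set of odd integers in $\N$ and $F$ the set of even ones. The letters $A,B$ denote finite subsets of $F$. Define states on $\CA$ by
\[
\phi_B=\omega\circ E_{P\cup B},\qquad\phi=\phi_\emptyset,\qquad\psi_A=2^{-|A|}\sum_{B\subset A}\phi_B .
\]
Consider an algebra $\CM_{[n]}$ with $B\subset[n]$, and let $m=|P\cap[n]|$. By \eqref{eq:chain}, the relative entropy of $\phi_B$ with respect to $\phi$ on this algebra is $s_{m+|B|}(\omega)-s_m(\omega)$. By Lemma~\ref{lem:convex},
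\begin{equation}\label{eq:finite}
S(\phi_B\|\phi)\le|B|\,h(\omega)<\infty .
\end{equation}
Let $p\in\CA^{**}$ be the support of $\phi$, and let $\CQ=p\CA^{**}p$. By \eqref{eq:finite}, every $\phi_B$ is a normal state on $\CQ$. Since $\psi_A\ge2^{-|A|}\phi$, every $\psi_A$ is a f.n. state on $\CQ$.

For $i\in F$, let $g_i:\N\to\N$ be an injection which maps $P\cup\{i\}$ onto $P$ and fixes the other points of $F$. Put
\[
T_i=E_{\N\setminus\{i\}},\qquad C_i=\tfrac12(T_i+\alpha_{g_i}).
\]
By \eqref{eq:rules} and the invariance of $\omega$, we have $\phi_B\circ T_i=\phi_{B\setminus\{i\}}$ and $\phi_B\circ\alpha_{g_i}=\phi_{B\cup\{i\}}$ for every $B$. Averaging, we obtain, for every $A$,
\begin{equation}\label{eq:switch}
\psi_A\circ T_i=\psi_{A\setminus\{i\}},\qquad\psi_A\circ C_i=\psi_{A\cup\{i\}},\qquad\psi_A\circ E_{P\cup B}=\psi_{A\cap B}.
\end{equation}
Moreover, $\psi_A\circ\alpha_\pi=\psi_{\pi^{-1}(A)}$ for every $\pi\in\Sym_\infty$ which leaves $P$ and $F$ globally invariant.

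Let $T$ be any of these maps, extended normally to $\CA^{**}$. Since $\phi\circ T$ has support $p$, we have $pT(1-p)p=0$. By the Schwarz inequality, $pT(x)p=pT(pxp)p$ for all $x\in\CA^{**}$. Thus $x\mapsto pT(x)p$ is a normal u.c.p. map on $\CQ$, and this compression respects composition. We keep the same names for the compressed maps. The relations \eqref{eq:switch} remain true on $\CQ$, and the $\alpha_\pi$ become automorphisms of $\CQ$.

\emph{Step 2: the cocycles commute.} Let $i,j\in F\setminus A$ be distinct, and put
\[
w_t=[D\psi_{A\cup\{j\}}:D\psi_A]_t,\qquad w_t'=[D\psi_{A\cup\{i,j\}}:D\psi_{A\cup\{i\}}]_t .
\]
By \eqref{eq:switch}, $C_i$ sends the first pair of states to the second, and $T_i$ sends the second pair back to the first. So $C_i(w'_t)=w_t$ by Theorem~\ref{thm:Petz}(1). But $C_i$ also preserves both states of the second pair, so $C_i(w'_t)=w'_t$. Therefore $w_t=w'_t$. By induction on $|A|$,
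\begin{equation}\label{eq:cocycle}
[D\psi_{A\cup\{j\}}:D\psi_A]_t=w^j_t:=[D\psi_{\{j\}}:D\phi]_t\qquad(j\notin A).
\end{equation}

Let $i\ne j$. Applying the cocycle identity to \eqref{eq:cocycle}, first with $A=\emptyset$ and then with $A=\{i\}$, we find
\[
\varsigma^\phi_s(w^j_t)=(w^j_s)^*w^j_{s+t}=\varsigma_s^{\psi_{\{i\}}}(w^j_t)=w^i_s\,\varsigma^\phi_s(w^j_t)\,(w^i_s)^* .
\]
Hence $w^i_s$ commutes with $(w^j_s)^*w^j_{s+t}$ for every $t$. Taking $t=-s$ shows that it commutes with $w^j_s$, and then it commutes with every $w^j_{s+t}$. So the von Neumann algebras
\[
\CR_i=\{w^i_t:t\in\R\}''\subset\CQ\qquad(i\in F)
\]
commute with one another. Let $\CR$ be the von Neumann algebra that they generate.

\emph{Step 3: $\phi$ is a product state on $\CR$.} Fix $i\in F$ and $a\in\CR_i$ with $0\le a\le1$. We claim that $a'=T_i(a)$ is a scalar.

The map $E_{P\cup\{i\}}$ and the finitary permutations of $P$ preserve $\phi$ and $\psi_{\{i\}}$. By Theorem~\ref{thm:Petz}(1), they fix $\CR_i$ pointwise. Thus $a'=T_iE_{P\cup\{i\}}(a)=E_P(a)$, and $a'$ is fixed by $E_P$ and by the permutations of $P$. Let $\xi$ and $J$ be the cyclic vector and the modular conjugation of $(\CQ,\phi)$, and put
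\[
\chi(x)=\langle pxp\,\xi,Ja'\xi\rangle=\langle pxp\,Ja'J\xi,\xi\rangle\qquad(x\in\CA).
\]
Then $0\le\chi\le\phi$. On $\CQ$, the map $E_P$ is idempotent and preserves $\phi$, so it is a conditional expectation. The orthogonal projection that it induces on $L_2(\CQ,\phi)$ commutes with $J$, and so do the unitaries induced by the permutations of $P$. Hence $\chi$ is invariant under $E_P$ and under these permutations.

Choose a bijection $f:\N\to P$. Then $\chi\circ\alpha_f$ is an invariant positive functional dominated by $\phi\circ\alpha_f=\omega$. By extremality it equals $c\,\omega$ for some constant $c$. Thus $\chi=c\phi$ on $\alpha_f(\CA)=E_P(\CA)$, and hence on all of $\CA$. It follows that $Ja'\xi=c\xi$. So $a'=c$, and $c=\phi(a)$ because $T_i$ preserves $\phi$. This proves the claim.

For $j\ne i$, the map $T_i$ preserves $\phi$ and $\psi_{\{j\}}$, so it fixes $\CR_j$ pointwise. If $b$ lies in the algebra generated by these $\CR_j$, then
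\[
\phi(ab)=\phi(T_i(a)b)=\phi(a)\phi(b).
\]
Hence $\phi$ is a f.n. product state on $\CR$. The permutations of $F$ preserve $\phi$ and send $w^i_t$ to $w^{\pi(i)}_t$. With $\CN=\CR_2$ and $\varphi=\phi|_\CN$, we obtain an equivariant identification
\[
(\CR,\phi)=\overline{\bigotimes}_{i\in F}(\CN,\varphi).
\]

\emph{Step 4: the model.} By \eqref{eq:cocycle} and the chain rule, $[D\psi_A:D\phi]_t=\prod_{i\in A}w^i_t$. By Theorem~\ref{thm:Petz}(2), the $\phi$-preserving expectation $\CE:\CQ\to\CR$ preserves every $\psi_A$. The $\phi_B$ are linear combinations of the $\psi_A$, so they are preserved too.

Let $\rho=\phi_{\{2\}}|_\CN$. A f.n. state is determined by its cocycle with respect to $\phi$. Therefore $\psi_A|_\CR$ is the product state with factor $(\varphi+\rho)/2$ at the sites of $A$ and $\varphi$ elsewhere. By induction on $|B|$, it follows that $\phi_B|_\CR$ is the product state with factor $\rho$ at the sites of $B$ and $\varphi$ elsewhere.

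Let $g(i)=2i$, use $g$ to index the factors of $\CR$ by $\N$, and define
\[
\Phi(x)=\CE\big(p\,\alpha_g(x)\,p\big)\qquad(x\in\CA).
\]
This map is u.c.p. It is equivariant, because the permutations of $F$ preserve $\phi$ and $\CR$ and so commute with $\CE$. Also $\phi\circ\Phi=\omega\circ E_P\circ\alpha_g=\tau$. Hence $\Phi$ extends to a tensor model. For $x\in\CM_{[n]}$ and $B=g([n])$,
\[
\rho^{\otimes n}(\Phi(x))=\phi_B(\Phi(x))=\phi_B(\alpha_g(x))=\omega(x).
\]
Finally, $S(\rho\|\varphi)\le h(\omega)$ by \eqref{eq:finite}, while $s_n(\omega)\le nS(\rho\|\varphi)$ by monotonicity and additivity.
\end{proof}

\section{Large and moderate deviations}\label{sec:Cramer}

We keep the algebra $\CM$ and its permutation action. In this section $y$ is an arbitrary centered self-adjoint contraction in $\CM_{\{1\}}$. We write $y_i$ for its copy in $\CM_{\{i\}}$, $x_n$ for the corresponding sums, and $\sigma=\sigma(y)$. By homogeneity, it suffices to prove Theorem~\ref{thm:Cramer} in this setting.

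\begin{proof}[Proof of Theorem~\ref{thm:Cramer}]
If a state $\omega$ is invariant under $\Sym_n$, then
\begin{equation}\label{eq:variance}
\omega\big((x_n/n-t)^2\big)=\omega\big((y_1-t)(y_2-t)\big)+O(1/n),
\end{equation}
uniformly in $\omega$. So the functional $\omega\mapsto\omega((y_1-t)(y_2-t))$ is non-negative on $\CS$, and its zero set $\CS_t$ is a closed face. For $\omega\in\CS_t$ we have $\omega(y_1)=t$ and $\omega(y_1y_2)=t^2$. Set
\[
I_0(t)=\min\{h(\omega):\omega\in\CS_t\},\qquad\min\emptyset=\infty .
\]

\emph{Step 1: the large deviation principle holds with rate function $I_0$.} Let $e_{n,\epsilon}$ be the spectral projection of $x_n/n$ for the interval $(t-\epsilon,t+\epsilon)$. If $\omega\in\CS_t$, then $\omega(e_{n,\epsilon})\to1$ by \eqref{eq:variance}. Restricting to the algebra generated by $e_{n,\epsilon}$, we get
\[
nh(\omega)\ge s_n(\omega)\ge-\omega(e_{n,\epsilon})\ln\tau(e_{n,\epsilon})-\ln2 .
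\]
Hence $\liminf_n\frac1n\ln\tau(e_{n,\epsilon})\ge-I_0(t)$ for every $\epsilon>0$.

Conversely, suppose that $\lim_{\epsilon\to0}\limsup_n\frac1n\ln\tau(e_{n,\epsilon})>-c$. Choose $n_k\to\infty$ and $\epsilon_k\to0$ such that $q_k=e_{n_k,\epsilon_k}$ has trace at least $e^{-cn_k}$. The state $\omega_k=\tau(q_k\,\cdot)/\tau(q_k)$ is invariant under $\Sym_{n_k}$, and $s_{n_k}(\omega_k)\le cn_k$. By Lemma~\ref{lem:convex}, $s_j(\omega_k)\le cj$ for $j\le n_k$. A weak$^*$ cluster point $\omega$ of $(\omega_k)$ lies in $\CS_t$ by \eqref{eq:variance}, and $h(\omega)\le c$ by lower semicontinuity. So $I_0(t)\le c$.

All the laws are supported in $[-1,1]$. These two local estimates therefore give the large deviation principle, and show that $I_0$ is lower semicontinuous \cite[Theorem 4.1.11]{DZ}.

\emph{Step 2: $I\le I_0$.} Suppose $I_0(t)<\infty$. By Lemma~\ref{lem:convex}, the minimizers of $h$ on $\CS_t$ form a nonempty closed face of $\CS$. This face contains an extreme point $\omega$ of $\CS$. Theorem~\ref{thm:structure} provides a model and a state $\rho$ with $\rho(\Phi(y))=t$ and $S(\rho\|\varphi)=I_0(t)$.

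\emph{Step 3: $I_0\le I$.} We first show that $I_0(\theta t)\le I_0(t)$ for $0\le\theta\le1$. Given $\omega\in\CS_t$, let $\omega'\in\CS$ be the average of $\omega\circ E_B$ over a random set $B\subset\N$ which contains each point independently with probability $\theta$. By convexity, $h(\omega')\le h(\omega)$. Since $E_B(y_1y_2)=0$ unless $\{1,2\}\subset B$, we have $\omega'(y_1)=\theta t$ and $\omega'(y_1y_2)=\theta^2t^2$. Thus $\omega'\in\CS_{\theta t}$, as required.

We have $I_0(0)=0$ because $\tau\in\CS_0$. Replacing $y$ by $-y$ if necessary, we may now assume that $t>0$. Take a model and a normal state $\rho$ with $\rho(\Phi(y))=t$ and $S=S(\rho\|\varphi)<\infty$. For $0<\epsilon<t$, put $q_n=1_{[t-\epsilon,1]}(x_n/n)$. Then $x_n/n\le t-\epsilon+q_n$, so $\rho^{\otimes n}(\Phi(q_n))\ge\epsilon$. Since $\tau(q_n)=\varphi^{\otimes n}(\Phi(q_n))$, Lemma~\ref{lem:Stein} and Step 1 give
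\[
-S\le\limsup_n\frac1n\ln\tau(q_n)\le-\inf_{[t-\epsilon,1]}I_0=-I_0(t-\epsilon).
\]
Letting $\epsilon\to0$, we obtain $I_0(t)\le S$.
\end{proof}

Put $\Lambda_n(\lambda)=\ln\tau(e^{\lambda x_n})$. By the Golden--Thompson inequality and independence, $\Lambda_n$ is subadditive in $n$. It is non-decreasing in $n$, since $c(\varphi,z)\ge\varphi(z)$. The functions $\Lambda_n/n$ are $1$-Lipschitz, so they converge to $\Lambda=\inf_n\Lambda_n/n$ uniformly on $[-1,1]$. Varadhan's lemma and Theorem~\ref{thm:Cramer} give
\[
\Lambda(\lambda)=\sup_t\,(\lambda t-I(t))=\sup_{(\CN,\varphi,\Phi)}c(\varphi,\lambda\Phi(y)).
\]
The estimate \eqref{eq:Taylor} is uniform over all models, and therefore
\begin{equation}\label{eq:pressure}
\big|\Lambda(\lambda)-\tfrac12\sigma^2\lambda^2\big|\le|\lambda|^3\qquad(|\lambda|\le1).
\end{equation}

For the LIL, $\lambda$ has to tend to $0$ as $n\to\infty$. We pass from one regime to the other by a multiplicative form of Lindeberg's replacement method.

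\begin{lem}\label{lem:Lindeberg}
For $|\lambda|\le\frac12$, $n\ge1$ and $j\ge0$, we have $\big|\Lambda_{2^jn}(2^{-j/2}\lambda)-\Lambda_n(\lambda)\big|\le14\,n|\lambda|^3$.
\end{lem}

\begin{proof}
Let $k\ne l$, and let $H$ be a finite real linear combination of the $y_i$ with $i\notin\{k,l\}$. Put $\varphi=\tau(e^H\,\cdot)/\tau(e^H)$. By independence,
\[
\varphi(y_k)=\varphi(y_l)=0,\qquad\tau(e^{sH}y_ke^{(1-s)H}y_l)=0 .
\]
By exchangeability, $\norm{y_k}_\varphi=\norm{y_l}_\varphi$. Thus $\lambda y_k$ and $\lambda(y_k+y_l)/\sqrt2$ are centered and have the same Kubo--Mori norm. By \eqref{eq:Taylor},
\[
\big|\ln\tau(e^{H+\lambda y_k})-\ln\tau(e^{H+\lambda(y_k+y_l)/\sqrt2})\big|\le(1+2\sqrt2)|\lambda|^3\le4|\lambda|^3 .
\]
Splitting the $n$ variables one after another gives $|\Lambda_{2n}(\lambda/\sqrt2)-\Lambda_n(\lambda)|\le4n|\lambda|^3$. We iterate this and use $4\sum_{i\ge0}2^{-i/2}\le14$.
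\end{proof}

\begin{thm}\label{thm:exp}
For every $\epsilon>0$ there are $\lambda_\epsilon>0$ and $K_\epsilon<\infty$, depending also on the sequence, such that for all $n\ge1$ and $|\lambda|\le\lambda_\epsilon$,
\[
\exp\Big[\Big(\frac{\sigma^2}2-|\lambda|\Big)n\lambda^2\Big]\le\tau(e^{\lambda x_n})\le K_\epsilon\exp\Big[\Big(\frac{\sigma^2}2+\epsilon\Big)n\lambda^2\Big].
\]
\end{thm}

\begin{proof}
The lower bound follows from $\Lambda_n\ge n\Lambda$ and \eqref{eq:pressure}. For the upper bound, let $\lambda_\epsilon=\min\{\frac12,\frac\epsilon{16}\}$. Choose $n_0$ with $\Lambda_{n_0}/n_0\le\Lambda+\lambda_\epsilon^3/2$ on $[-1,1]$. Write a nonzero $\lambda$ with $|\lambda|\le\lambda_\epsilon$ as $2^{-j/2}\lambda'$, where $\lambda_\epsilon/\sqrt2<|\lambda'|\le\lambda_\epsilon$, and set $m=2^jn_0$. By \eqref{eq:pressure} and Lemma~\ref{lem:Lindeberg},
\[
\Lambda_m(\lambda)\le n_0\lambda'^2\big(\sigma^2/2+16\lambda_\epsilon\big)\le m\lambda^2(\sigma^2/2+\epsilon).
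\]
Monotonicity and subadditivity in $n$ now give
\[
\Lambda_n(\lambda)\le\lceil n/m\rceil\Lambda_m(\lambda)\le(n\lambda^2+n_0\lambda_\epsilon^2)(\sigma^2/2+\epsilon).\qedhere
\]
\end{proof}

Suppose that $b_n\to\infty$ and $b_n/n\to0$. By Theorem~\ref{thm:exp}, $b_n^{-1}\Lambda_n(\theta\sqrt{b_n/n})\to\sigma^2\theta^2/2$ for every real $\theta$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, applied to the law of $x_n$, yields
\begin{equation}\label{eq:MDP}
\lim_{n\to\infty}\frac1{b_n}\ln\tau\big(|x_n|>K\sqrt{nb_n}\big)=-\frac{K^2}{2\sigma^2}\qquad(K>0).
\end{equation}
The right-hand side is understood to be $-\infty$ when $\sigma=0$.

\section{LIL for independent r.v.}\label{sec:LIL}

We first convert tail estimates into almost uniform statements. The following series test, whose classical form goes back to Davis \cite{Dav}, requires no symmetry. The upper bound follows the blocking scheme of \cite{Zen,PRS}. For the lower bound we need a substitute for the second Borel--Cantelli lemma that survives compression by a projection.

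\begin{thm}\label{thm:series}
Let $(y_i)$ be fully independent, centered, self-adjoint contractions. Put $t_n(K)=\tau(|x_n|>Ka_n)$ and
\[
\kappa=\inf\Big\{K>0:\ \sum_n\frac{t_n(K)}n<\infty\Big\}.
\]
Then $\auls x_n/a_n=\bauls x_n/a_n=\kappa$. Moreover, every projection $e$ satisfies
\begin{equation}\label{eq:lower}
\limsup_{n\to\infty}\frac{\norm{ex_ne}}{a_n}\ge\kappa-C\sqrt{\tau(1-e)} .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:Hoeff}, $\kappa\le\sqrt2$. It suffices to prove that $\auls x_n/a_n\le\kappa$ and that \eqref{eq:lower} holds.

\emph{Upper bound.} Let $K>\kappa$, $\theta>1$ and $\delta>0$. For large $k$, choose $n_k\in[\theta^k,\theta^{k+1})$ minimizing $t_n(K)$. Then $\sum_kt_{n_k}(K)<\infty$. Let
\[
v_k=x_{n_k}1_{(Ka_{n_k},\infty)}(|x_{n_k}|).
\]
Splitting at the level $2a_{n_k}$ and using \eqref{eq:Hoeff} above that level, we get
\[
\norm{v_k/a_{n_k}}_4^4\le16\,t_{n_k}(K)+Ce^{-2L(n_k)},
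\]
which is summable in $k$.

Let $E_m$ be the expectation onto the algebra generated by $y_1,\dots,y_m$. By Theorem~\ref{thm:Doob}, $E_m(v_k)=c_{k,m}b_k$ with $\norm{c_{k,m}}\le1$ and $\norm{b_k}_4\le C\norm{v_k}_4$. The projections $f_k=1_{[0,\delta a_{n_k}]}(|b_k|)$ satisfy $\sum_k\tau(1-f_k)<\infty$. For $m\le n_k$ we have $x_m=E_m(x_{n_k}-v_k)+E_m(v_k)$, so
\[
\norm{x_mf_k}\le(K+\delta)a_{n_k}.
\]
If $n_{k-1}<m\le n_k$, then $a_{n_k}/a_m\le\theta+o(1)$. Hence $f=\bigwedge_{k\ge k_0}f_k$ satisfies $\limsup_m\norm{x_mf}/a_m\le\theta(K+\delta)$, and $\tau(1-f)\to0$ as $k_0\to\infty$. This proves the upper bound.

\emph{Lower bound.} We may assume that $\kappa>0$. Let $0<\delta<K<\kappa$, and let $N\ge4/\delta^2$ be an integer. In each interval $[N^j,N^{j+1})$ choose a point maximizing $t_n(K)$. Keeping either the even or the odd values of $j$, we obtain a sequence $(n_k)$ with
\[
n_k\ge Nn_{k-1},\qquad L(n_k)=\ln k+O(1),\qquad\sum_kt_{n_k}(K)=\infty .
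\]
Let $d_k=x_{n_k}-x_{n_{k-1}}$. By the subadditivity of distribution functions \cite{FK} and \eqref{eq:Hoeff},
\[
t_{n_k}(K)\le\tau\big(|d_k|>(K-\delta)a_{n_k}\big)+2e^{-2L(n_k)} .
\]
After changing the sign of all the $y_i$ if necessary, the projections
\[
q_k=1_{((K-\delta)a_{n_k},\infty)}(d_k)
\]
satisfy $\sum_k\tau(q_k)=\infty$. From now on we keep only the indices with $\tau(q_k)\ge k^{-2}$; the series still diverges.

The $q_k$ are pairwise independent. So their partial sums $Z_m$ satisfy $\norm{Z_m-\tau(Z_m)}_2^2\le\tau(Z_m)$, and $Z_m/\tau(Z_m)\to1$ in $L_2$. Fix a projection $e$ and put $\eta=\tau(1-e)$. It follows that, for infinitely many $k$,
\begin{equation}\label{eq:good}
\norm{(1-e)q_k}_2^2=\tau((1-e)q_k)\le2\eta\,\tau(q_k).
\end{equation}
Let $p=2+\ln k$, so that $\tau(q_k)^{-1/p}\le\exp(2)$. By H\"older's inequality and \eqref{eq:Hoeff}, for large $k$ and every contraction $u\in\CM$,
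\[
\norm{d_kuq_k}_2\le\norm{d_k}_p\,\tau(q_k)^{\frac12-\frac1p}\le Ca_{n_k}\tau(q_k)^{1/2}.
\]
Since $d_k-ed_ke=(1-e)d_k+ed_k(1-e)$, for large $k$ satisfying \eqref{eq:good} we get
\begin{align*}
\tau(q_ked_keq_k)&\ge\tau(q_kd_kq_k)-\norm{(1-e)q_k}_2\big(\norm{d_kq_k}_2+\norm{d_keq_k}_2\big)\\
&\ge(K-\delta-C\sqrt\eta)\,a_{n_k}\tau(q_k).
\end{align*}
Consequently,
\[
K-\delta-C\sqrt\eta\le\limsup_k\frac{\norm{ed_ke}}{a_{n_k}}\le(1+N^{-1/2})\limsup_n\frac{\norm{ex_ne}}{a_n}.
\]
Letting $N\to\infty$, then $\delta\to0$ and $K\to\kappa$, we obtain \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LIL}]
First let $y$ be a centered self-adjoint contraction in $\CM_{\{1\}}$, and consider the sums of its copies. By \eqref{eq:MDP} with $b_n=L(n)$,
\[
t_n(K)=(\ln n)^{-K^2/2\sigma(y)^2+o(1)}
\]
if $\sigma(y)>0$. If $\sigma(y)=0$, then $t_n(K)$ decays faster than every power of $\ln n$. In both cases $\kappa=\sqrt2\,\sigma(y)$, and Theorem~\ref{thm:series} gives the result. By homogeneity it holds for every bounded $y$.

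In general, write $y_i=y_i'+y_i''$, where $y'_i=f(y_i)$ for a bounded real Borel function $f$, both parts are centered, and $\norm{y''_1}_2\le\epsilon$. Apply Theorem~\ref{thm:PRS} to $(y''_i)$. By subadditivity, each of the two limits superior for $(y_i)$ differs by at most $\sqrt2\,\epsilon$ from the corresponding one for $(y'_i)$, which is $\sqrt2\,\sigma(y'_1)$. Since $|\sigma(y_1)-\sigma(y'_1)|\le\epsilon$, the theorem follows on letting $\epsilon\to0$.
\end{proof}

\begin{rem}\label{rem:spread}
Suppose that $(y_i)$ is fully independent but only \emph{spreadable}, meaning that all its subsequences have the same joint distribution. For $i\le n$, consider
\[
\tilde y_i=(y_{\pi(i)})_{\pi\in\Sym_n}
\]
in $\ell_\infty(\Sym_n)\otimes\CM$, with the uniform measure on $\Sym_n$. By spreadability, these joint distributions are consistent as $n$ varies, so they define an exchangeable sequence. This sequence is fully independent, because a uniform permutation induces independent orderings on disjoint sets. For every Borel function $f$, the sums $\sum_{i\le n}f(\tilde y_i)$ and $\sum_{i\le n}f(y_i)$ have the same law. Theorem~\ref{thm:series} involves only these laws. Hence Theorems~\ref{thm:LIL} and~\ref{thm:Cramer} hold for $(y_i)$, with the tensor models of $(\tilde y_i)$.
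\end{rem}

\section{The LIL constant}\label{sec:const}

This section is devoted to Theorem~\ref{thm:const}. When $y_1$ is bounded, the central limit theorem of Speicher and von Waldenfels \cite{SW} shows that the moments of $x_n/\sqrt n$ converge. The odd ones tend to $0$, and the moment of order $2k$ tends to $m_{2k}=(2k-1)!!\,\gamma_k$. By \eqref{eq:Hoeff}, these moments determine a symmetric law $\mu$, and the Laplace transforms converge as well. By Theorem~\ref{thm:exp} and homogeneity, for every $\epsilon>0$ there is $K_\epsilon$ such that
\begin{equation}\label{eq:Laplace}
e^{\sigma^2t^2/2}\le\int e^{ts}\,d\mu(s)\le K_\epsilon e^{(\sigma^2/2+\epsilon)t^2}\qquad(t\in\R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:const}(1)--(3)]
\emph{(1).} If the $y_i$ commute, the identity map is a tensor model, so $\sigma=\norm{y_1}_2$. For the converse, we show that there is an absolute constant $c>0$ such that
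\begin{equation}\label{eq:gap}
\sigma^2\le1-c\norm{y_1y_2-y_2y_1}_2^4\qquad\text{if }\norm{y_1}_2=1 .
\end{equation}
By independence, $\norm{ab}_2=\norm a_2\norm b_2$ for $a\in\CM_{\{1\}}$ and $b\in\CM_{\{2\}}$. Both sides of \eqref{eq:gap} are therefore continuous in $L_2$, and we may assume that $y_1$ is bounded.

Put $\beta=\frac12\norm{y_1y_2-y_2y_1}_2^2\in[0,2]$, so that $m_4=3-\beta$. From $\Lambda_n\le n\Lambda_1$ we get $\int e^{ts}d\mu\le e^{t^2/2}$. For $0\le t\le1$, the terms of order at least six in $\int\cosh(ts)\,d\mu$ thus add up to at most $2t^6$. By \eqref{eq:Laplace},
\[
e^{\sigma^2t^2/2}\le1+\frac{t^2}2+\frac{(3-\beta)t^4}{24}+2t^6\le e^{t^2/2}-\frac{\beta t^4}{24}+2t^6 .
\]
The choice $t^2=\beta/96$ gives \eqref{eq:gap}. So $\sigma=\norm{y_1}_2$ forces $y_1y_2=y_2y_1$ in the algebra of measurable operators. Then the resolvents of $y_1$ and $y_2$ commute, and by exchangeability all the $y_i$ commute.

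\emph{(2).} The tail estimate follows from \eqref{eq:Laplace} and the G\"artner--Ellis theorem. To estimate the moments, use
\[
t^{2k}\mu((t,\infty))\le m_{2k}\le2\Big(\frac{2k}{eu}\Big)^{2k}\int e^{us}\,d\mu(s),
\]
with $t^2=2k\sigma^2$ and $u^2=2k/(\sigma^2+2\epsilon)$. This gives $m_{2k}^{1/k}/k\to2\sigma^2/e$. Since $((2k-1)!!)^{1/k}/k\to2/e$, we obtain $\gamma_k^{1/k}\to\sigma^2$.

\emph{(3).} The operator $W_{k+l}$ is an average of products of independent copies of $W_k$ and $W_l$. So $\norm{W_k}_2$ is submultiplicative, and the limit $r$ exists.

Consider a commutative model. Write $z_i=\Phi(y_i)$ and $\bar\varphi=\varphi^{\otimes\infty}$. By complete positivity and commutativity, $\Theta(a\otimes x)=\bar\varphi(a\Phi(x))$ is a positive functional on the algebraic tensor product. The self-adjoint element $Z_n=\frac1n\sum_{i\le n}z_i\otimes y_i$ satisfies $\Theta(Z_n)=\norm{z_1}_2^2$. If $k$ is a power of $2$, the Cauchy--Schwarz inequality and equivariance give
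\[
\norm{z_1}_2^{2k}\le\lim_n\Theta(Z_n^k)=\bar\varphi\big(z_1\cdots z_k\Phi(W_k)\big)\le\norm{z_1}_2^k\norm{W_k}_2 .
\]
Hence $\sigma_c\le r$.

Next, let $V=n^{-k/2}\sum y_{i_1}\cdots y_{i_k}$, the sum being over distinct indices in $[n]$. A word in which some index occurs exactly once has trace zero. It follows that $\norm V_2^2\to k!\norm{W_k}_2^2$ as $n\to\infty$, and that $\tau(VQ(x_n/\sqrt n))=\norm V_2^2$ for every monic real polynomial $Q$ of degree $k$. Thus
\[
k!\norm{W_k}_2^2\le\int Q^2\,d\mu .
\]
Take $Q(s)=u^kH_k(s/u)$, where $u>\sigma$ and $H_k$ is the monic Hermite polynomial. Cram\'er's inequality $|H_k(s)|\le2\sqrt{k!}\,e^{s^2/4}$ \cite[\S22.14]{AS} gives
\[
\norm{W_k}_2^2\le4u^{2k}\int e^{s^2/2u^2}\,d\mu(s).
\]
The integral is finite by (2), so $r\le\sigma$.

Finally, suppose that $\sigma>0$ and, without loss of generality, that $\norm{y_1}\le1$. Take a model with $z=\Phi(y_1)\ne0$, and let $\xi,\Delta,J$ be the modular data of $\varphi$. The formula
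\[
\varphi_\pm(x)=\langle x(1\pm JzJ)\xi,\xi\rangle
\]
defines two normal states on $\CN$ with average $\varphi$, and $\varphi_\pm(z)=\pm\|\Delta^{1/4}z\xi\|^2\ne0$. Composing $\Phi$ with the infinite tensor power of $(\varphi_+,\varphi_-):\CN\to\C^2$, we obtain a commutative model in which $y_1$ has a nonzero image. Hence $\sigma_c>0$.
\end{proof}

By (2), $\sigma=0$ whenever $y_1$ is bounded and $\mu$ has compact support. This recovers the degenerate behaviour of free, anticommuting and $q$-Gaussian ($|q|<1$) sequences. The next example lies between the two extremes.

\begin{exa}
Let $(\xi_i)$ and $(\eta_i)$ be two classical i.i.d. sequences of bounded symmetric variables, and assume that the two sequences are free from each other. Then $y_i=\xi_i+\eta_i$ satisfies (H). The conditional expectations onto the two free factors are commutative models. In the other direction, Voiculescu's inequality \cite{Voi} states that
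\[
\norm{X+Y}\le\max\{\norm X,\norm Y\}+2(\norm X_2^2+\norm Y_2^2)^{1/2}
\]
for free centered self-adjoint $X$ and $Y$. Applying it to the two partial sums truncated at level $t$, we get
\[
\tau\big(|x_n|>t+2\sqrt n\norm{y_1}_2\big)\le\tau\Big(\Big|\sum_{i\le n}\xi_i\Big|>t\Big)+\tau\Big(\Big|\sum_{i\le n}\eta_i\Big|>t\Big).
\]
Therefore
\[
\sigma=\max\{\norm{\xi_1}_2,\norm{\eta_1}_2\},\qquad I=\min\{I_\xi,I_\eta\},
\]
where $I_\xi$ and $I_\eta$ are the classical rate functions. Suppose that $\xi_1=\pm1$, and that $\eta_1=\pm2$ with small probability and $\eta_1=0$ otherwise. Then $I$ is finite on $[-2,2]$ and has a jump at $1$, so it is not convex.
\end{exa}

It remains to show that non-tracial models are needed. The construction below is a tensor variant of the graph construction of Guionnet, Jones and Shlyakhtenko \cite{GJS}. Its trace property is an instance of the mass transport principle for non-unimodular graphs \cite{BLPS}.

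\begin{proof}[Proof of Theorem~\ref{thm:const}(4)]
\emph{The sequence.} Let $d\ge2$. Let $\mathbb T$ be the $(d+1)$-regular tree with a distinguished end, so that each vertex $v$ has a parent $v^+$ and $d$ children. Fix a vertex $o$. On $M_2$, let $b=e_{12}$ and let $\varphi_0$ be the diagonal state with
\[
\varphi_0(b^*b)=\frac d{d+1},\qquad\varphi_0(bb^*)=\frac1{d+1}.
\]
Then $\varphi_0(xb)=d\,\varphi_0(bx)$ and $\varphi_0(xb^*)=d^{-1}\varphi_0(b^*x)$ for $x\in M_2$. Set
\[
(\CN,\varphi)=\overline{\bigotimes}_{v\in\mathbb T}(M_2,\varphi_0),\qquad(\CR,\bar\varphi)=\overline{\bigotimes}_{i\in\N}(\CN,\varphi),
\]
and let $b_{v,i}\in\CR$ be the copy of $b$ at position $(v,i)$. In $B(\ell_2(\mathbb T))\bar\otimes\CR$, define
\[
y_i=\sum_{v\in\mathbb T}\big(e_{v^+v}\otimes b_{v,i}+e_{vv^+}\otimes b_{v,i}^*\big).
\]

Let $x$ be a polynomial in the $y_i$, with matrix entries $x_{uv}\in\CR$. If $u\ne v$, then $\bar\varphi(x_{uv})=0$, because every walk from $v$ to $u$ crosses some edge an odd number of times. The automorphisms of $\mathbb T$ fixing the end act transitively, so $\tau(x):=\bar\varphi(x_{vv})$ does not depend on $v$. Likewise, the numbers
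\[
m_1=\bar\varphi(b_{v,i}^*x_{v^+v}),\qquad m_2=\bar\varphi(b_{v,i}x_{vv^+})
\]
do not depend on $v$. We have $\tau(y_ix)=m_1+dm_2$, while
\[
\tau(xy_i)=\bar\varphi(x_{oo^+}b_{o,i})+\sum_{v^+=o}\bar\varphi(x_{ov}b_{v,i}^*)=dm_2+d\cdot d^{-1}m_1 .
\]
So $\tau$ is a trace. If $x$ and $x'$ involve disjoint sets of indices, then
\[
\tau(xx')=\sum_v\bar\varphi(x_{ov})\bar\varphi(x'_{vo})=\tau(x)\tau(x').
\]
Exchangeability is clear. Hence (H) holds in the GNS representation of $\tau$.

\emph{A lower bound for $\sigma$.} The map $\Phi(x)=\frac12\sum_{u,v\in\{o,o^+\}}x_{uv}$ is u.c.p. and equivariant, and $\bar\varphi\circ\Phi=\tau$. As $\bar\varphi$ is faithful, $\Phi$ passes to the GNS representation and defines a tensor model. Here $\Phi(y_1)=\frac12(b_{o,1}+b_{o,1}^*)$, so
\[
\sigma^2\ge\frac12\int_0^1\frac{d^s}{d+1}\,ds=\frac{d-1}{2(d+1)\ln d}.
\]

\emph{An upper bound for $r$.} Let $w$ be a walk of length $k$ starting at $o$. Let $n_v$ be the number of its steps leaving $v$, and $m$ the number of vertices with $n_v>0$. Let $\mathrm{wt}(w)$ be the product of $d/(d+1)$ over the upward steps and $1/(d+1)$ over the downward steps. By exchangeability,
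\[
\norm{W_k}_2^2=\frac1{k!}\sum_{\pi\in\Sym_k}\tau\big((y_k\cdots y_1)^*y_{\pi(k)}\cdots y_{\pi(1)}\big).
\]
Expand both products as sums over walks starting at $o$, with each step labelled by the index of its variable. A pair of walks contributes zero unless steps with the same label use the same directed edge. In that case it contributes the weight of either walk. A reordering of the labelled steps of $w$ into a walk from $o$ is determined by the order in which the steps leaving each vertex are used. Thus
\[
\norm{W_k}_2^2\le\sum_w\mathrm{wt}(w)\frac{\prod_vn_v!}{k!}.
\]

Fix $\epsilon\in(0,1)$. The weights add up to at most $2^k$, and $k!/\prod_vn_v!\ge m!$. So the walks with $m>\epsilon k$ contribute at most $2^k/\lceil\epsilon k\rceil!$.

A walk with $m\le\epsilon k$ ends at most $m$ levels above $o$. It therefore has at least $(1-\epsilon)k/2$ downward steps, and $\mathrm{wt}(w)\le d^{-(1-\epsilon)k/2}$. At most $(d+1)k!/\prod_vn_v!$ walks share a given family $(n_v)$. The support of this family is a connected set containing $o$, and there are at most $(d+1)^{2m}$ such sets of size $m$. So there are at most $2^k(d+1)^{2\epsilon k}$ families with $m\le\epsilon k$. Altogether,
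\[
\norm{W_k}_2^2\le\frac{2^k}{\lceil\epsilon k\rceil!}+2^k(d+1)^{1+2\epsilon k}d^{-(1-\epsilon)k/2}.
\]
Letting $k\to\infty$ and then $\epsilon\to0$, we get $r^2\le2/\sqrt d$. For $d=10^4$ this gives $r^2\le0.02<0.05<\sigma^2$.

Finally, a model with tracial $\varphi$ can be composed in each factor with the conditional expectation onto the abelian algebra generated by $\Phi(y_1)$. So such models give at most $\sigma_c\le r<\sigma$.
\end{proof}

\end{document}
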